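# A short proof of the tracking theorem for maps with a parameter shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiers proved that when the parameter of a map is shifted slowly enough, the pullback attractor stays close to a stable path of fixed points and converges to its endpoint. We prove this with one elementary lemma and one application of the contraction principle. The path is traversed only once, so finitely many adapted norms suffice, and they can be rescaled to decrease along the path. Near the path, the dynamics then contracts at every step and at every rate.

## 1. The theorem

Let $f:\mathbb R^\ell\times\mathbb R^m\to\mathbb R^\ell$ be continuous, with continuous derivative $D_xf$. The maps $f(\cdot,\lambda)$ need not be invertible. Let $\overline{\mathbb R}=[-\infty,\infty]$, let $\Lambda:\overline{\mathbb R}\to\mathbb R^m$ be continuous, and write $f_s=f(\cdot,\Lambda(s))$. For a rate $r>0$, consider

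$$x_{n+1}=f_{rn}(x_n),\qquad n\in\mathbb Z. \tag{1}$$

Fix a *stable path*, that is, a continuous map $X:\overline{\mathbb R}\to\mathbb R^\ell$ such that, for all $s\in\overline{\mathbb R}$,

$$f_s(X(s))=X(s)\quad\text{and}\quad A(s):=Df_s(X(s))\text{ has spectral radius less than }1.$$

This is the setting of Kiers [1], who assumes in addition that $f$ and $\Lambda$ are $C^1$ and that $\Lambda'(s)\to0$ as $s\to\pm\infty$. We use the numbering of the arXiv version of [1].

Write $X_\pm=X(\pm\infty)$, let $|\cdot|$ denote the Euclidean norm and its operator norm, and put

$$\omega(r)=\sup_{s\in\mathbb R}|X(s+r)-X(s)|.$$

Since $X$ is continuous and has limits at $\pm\infty$, it is uniformly continuous. Hence $\omega(r)\to0$ as $r\to0$.

**Theorem A (tracking).** *There are $C,r_0>0$ such that, for $0<r<r_0$, equation (1) has a solution $(y_n)_{n\in\mathbb Z}$ with*

$$|y_n-X(rn)|\le C\omega(r)\quad\text{for all }n,\qquad \lim_{n\to\pm\infty}y_n=X_\pm .$$

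In particular, given $\epsilon>0$, we have $|y_n-X(rn)|<\epsilon$ for all $n$ once $r$ is small enough. This is the main theorem of [1] (Theorem 7).

The same argument gives the companion results on pullback attractors. For $k\le n$, let $\phi(n,k,x)$ be the state at time $n$ of the orbit of (1) that starts from $x$ at time $k$.

**Theorem B (pullback attractor).** *For every $r>0$, equation (1) has exactly one solution $(x^r_n)_{n\in\mathbb Z}$ with $x^r_n\to X_-$ as $n\to-\infty$. There is an open neighbourhood $U$ of $X_-$, independent of $r$, such that for every $n$,*

$$\lim_{k\to-\infty}\ \sup_{x\in U}|\phi(n,k,x)-x_n^r|=0. \tag{2}$$

Theorem B contains Theorem 3 and Proposition 5 of [1]. By uniqueness, the solution in Theorem A is $x^r$. So for small $r$ the pullback attractor stays near the path and converges to $X_+$, and there is no rate-induced tipping. These are Corollary 15 and Theorem 18 of [1].

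## 2. Previous proofs and what is new

**The original proof.** Kiers follows Fenichel's method and uses six lemmas and a corollary. She bounds the powers $A(s)^n$ uniformly in $s$ and chooses a large $N$. She then compares the frozen and moving iterates, and their derivatives, over $n$ steps for $N\le n\le N(N+1)$. Graph transforms of orders $N$, $N+1$ and $N(N+1)$ produce an invariant curve. Convergence to $X_+$ uses a further lemma, for whose proof she refers to the case of flows in [2].

I know of no later proof of this exact statement, and recent work [3] cites [1] for it. Slow manifolds of general fast–slow maps are treated in [4].

**Two shorter routes.** Standard methods can be adapted to the problem.

1. *Comparison over long blocks.* Obtain a decay estimate for the frozen systems that is uniform in $s$. Choose a time over which they all contract, and take $r$ so small that the moving system is close to a frozen one over that time. Alkhayuon and Ashwin [5, Section III] argue this way for flows, taking the uniform estimate as a hypothesis. Their result extends the tracking theorem of Ashwin, Perryman and Wieczorek [6].

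2. *A continuously varying Lyapunov function.* This is Desoer's method for slowly varying linear systems [7], and the shortest earlier route that I know. Solve $P(s)-A(s)^{\mathsf T}P(s)A(s)=I$, and show that $P$ is bounded and uniformly continuous. Bound the nonlinear remainder uniformly along the path. Then estimate the loss in passing from $P(s)$ to $P(s+r)$, and take $r$ small enough to absorb it.

Both routes, like the proof in [1], obtain contraction of the moving system by perturbation from $r=0$.

**What is new.** The proof below removes this perturbation step. Rescaling a norm does not change the Lipschitz constant of a map. So if finitely many norms are used one after another, each can be made smaller than its predecessor, and changing norms costs nothing. We need no continuous family of norms and no comparison of frozen and moving orbits. Smallness of $r$ is used only to make the increments of $X$ small. Because we work with errors that vanish at infinity, both endpoint limits come with the fixed point.

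The contribution is this proof, and its ingredients have precedents. Adapted norms for a single matrix are classical. Kiers uses one such norm and a contraction on sequences near $s=-\infty$ [1, Lemma 2]; our lemma makes that local argument work along the whole path. Using several Lyapunov functions, with a bounded loss at each switch, is familiar from switched systems [8], and [9] relates switching to slow variation. The unit balls of our norms are nested, like the sets in the *forward inflowing stability* condition of [1, 2]. That condition is an extra hypothesis, whereas our balls are centred on the moving point $X(s)$ and exist for every stable path.

No result from these references is used below.

## 3. Proof of Theorem A

**Lemma.** *There are constants $\theta\in(0,1)$, $\delta>0$, $K\ge1$ and norms $|\cdot|_s$ on $\mathbb R^\ell$, for $s\in\overline{\mathbb R}$, such that*

- **(a)** $|v|\le|v|_t\le|v|_s\le K|v|$ *whenever $s\le t$;*
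- **(b)** $|f_s(X(s)+v)-f_s(X(s)+w)|_s\le\theta\,|v-w|_s$ *whenever $|v|,|w|\le\delta$.*

*Proof.* Fix $\sigma\in\overline{\mathbb R}$ and put $A=A(\sigma)$. Its spectral radius is less than $1$, so $M_\sigma=\sum_{j\ge0}|A^j|$ is finite. The norm $N(v)=\sum_{j\ge0}|A^jv|$ satisfies

$$|v|\le N(v)\le M_\sigma|v|,\qquad N(Av)=N(v)-|v|\le(1-1/M_\sigma)\,N(v).$$

By continuity there are $\theta_\sigma\in(0,1)$, $\delta_\sigma>0$ and an open neighbourhood $J_\sigma$ of $\sigma$ such that $Df_s(X(s)+v)$ has $N$-operator norm at most $\theta_\sigma$ for $s\in J_\sigma$ and $|v|\le\delta_\sigma$. By the mean value inequality, (b) holds for $s\in J_\sigma$ with the norm $N$ and the constants $\theta_\sigma,\delta_\sigma$.

Since $\overline{\mathbb R}$ is a compact interval, it can be partitioned into finitely many consecutive intervals $I_1<\dots<I_p$, each contained in some $J_\sigma$. Let $N_1,\dots,N_p$ be the corresponding norms. Among the corresponding constants, let $M$ be the largest $M_\sigma$, $\theta$ the largest $\theta_\sigma$, and $\delta$ the smallest $\delta_\sigma$. Define

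$$|v|_s=M^{p-i}N_i(v)\qquad\text{for }s\in I_i .$$

Rescaling preserves (b). Since $|v|\le N_i(v)\le M|v|$ for every $i$, we have $N_{i+1}\le MN_i$, and (a) holds with $K=M^p$. ∎

*Proof of Theorem A.* Substitute $x_n=X(rn)+e_n$. Then (1) becomes $e_{n+1}=g_n(e_n)$, where

$$g_n(v)=f_{rn}(X(rn)+v)-X(rn+r).$$

For every $r>0$ and all $v,w$ with $|v|_{rn},|w|_{rn}\le\delta$, properties (a) and (b) give

$$|g_n(v)-g_n(w)|_{r(n+1)}\le|g_n(v)-g_n(w)|_{rn}\le\theta\,|v-w|_{rn}. \tag{3}$$

Since $g_n(0)=X(rn)-X(rn+r)$, taking $w=0$ gives

$$|g_n(v)|_{r(n+1)}\le\theta\,|v|_{rn}+d_n,\qquad d_n:=K\,|X(rn+r)-X(rn)|. \tag{4}$$

Here $d_n\le K\omega(r)$, and $d_n\to0$ as $n\to\pm\infty$.

Give the space of sequences $(e_n)_{n\in\mathbb Z}$ that tend to $0$ as $n\to\pm\infty$ the norm $\|e\|=\sup_n|e_n|_{rn}$. By (a) this norm is equivalent to the usual supremum norm, so the ball $B=\{e:\|e\|\le\delta\}$ is complete. Define

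$$(Te)_{n+1}=g_n(e_n).$$

Choose $r_0$ so that $K\omega(r)\le(1-\theta)\delta$ for $0<r<r_0$. For such $r$, the map $T$ sends $B$ into $B$ by (4), and it is a contraction by (3). Let $e$ be its fixed point. Then $y_n=X(rn)+e_n$ solves (1) and tends to $X_\pm$ as $n\to\pm\infty$. Finally, (4) gives $\|e\|\le\theta\|e\|+K\omega(r)$, so

$$|y_n-X(rn)|\le\|e\|\le\frac{K}{1-\theta}\,\omega(r).\qquad∎$$

## 4. Proof of Theorem B

Fix any $r>0$, and choose an integer $b$ such that $d_n\le(1-\theta)\delta$ for all $n<b$.

*Existence.* Apply the fixed point argument above to sequences indexed by $n\le b$. It gives a solution $x_n^r=X(rn)+e_n^*$ on $n\le b$, with $|e_n^*|_{rn}\le\delta$ and $e_n^*\to0$ as $n\to-\infty$. Extend it to $n>b$ by iterating (1).

*Attraction.* Let $U=\{x:|x-X_-|<\delta/(2K)\}$. Take $x\in U$, and take $k\le b$ so negative that $X(rk)\in U$. Put $e_n=\phi(n,k,x)-X(rn)$. Then $|e_k|_{rk}\le\delta$ by (a). By (4) and induction, $|e_n|_{rn}\le\delta$ for $k\le n\le b$. Hence (3) gives

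$$|\phi(n,k,x)-x^r_n|\le|e_n-e_n^*|_{rn}\le2\delta\,\theta^{\,n-k}\qquad(k\le n\le b).$$

This proves (2) for $n\le b$. For $n>b$, apply the continuous map $\phi(n,b,\cdot)$ to the case $n=b$.

*Uniqueness.* If a solution $(z_n)$ tends to $X_-$ as $n\to-\infty$, then $z_k\in U$ for all sufficiently negative $k$. Letting $k\to-\infty$ in $z_n=\phi(n,k,z_k)$ and using (2) gives $z_n=x_n^r$. ∎

## 5. Remarks

**The error is $O(r)$.** Under the hypotheses of [1], the implicit function theorem shows that $X$ is $C^1$, with

$$X'(s)=(I-A(s))^{-1}D_\lambda f(X(s),\Lambda(s))\,\Lambda'(s).$$

This is bounded, so Theorem A gives $\sup_n|x^r_n-X(rn)|=O(r)$. The order cannot be improved. For $f(x,\lambda)=\lambda$ and $\Lambda=X=\tanh$, the only solution is $x_n=\tanh(rn-r)$, and its error at $n=0$ is $\tanh r$.

**The invariant curve.** The proof in [1] also constructs a curve near the path that is invariant under $(s,x)\mapsto(s+r,f_s(x))$. To recover it, replace sequences by continuous functions $u:\mathbb R\to\mathbb R^\ell$ vanishing at $\pm\infty$, with norm $\sup_s|u(s)|_s$, and put

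$$(Tu)(s+r)=f_s(X(s)+u(s))-X(s+r).$$

Estimates (3) and (4) hold with $s$ in place of $rn$. So for $r<r_0$, the map $T$ has a fixed point $u$ in the closed $\delta$-ball, and the graph of $X+u$ is invariant.

**Infinite dimensions.** The proofs use compactness only of $\overline{\mathbb R}$. Theorems A and B therefore hold, with the same proofs, when $\mathbb R^\ell$ is replaced by a Banach space and $D_xf$ is a Fréchet derivative that is continuous in operator norm.

**Limits of the method.** Although (3) holds at every rate, tipping can occur for large $r$, because a large increment of $X$ can push the orbit out of the ball where (3) applies. The constant $K=M^p$ is crude, and a continuously varying Lyapunov function may give a better numerical value of $r_0$. Finally, the proof uses that the slow time $s=rn$ increases, as it always does in (1). It needs no monotonicity of $\Lambda$ or $X$.

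## References

[1] C. Kiers, *Rate-induced tipping in discrete-time dynamical systems*, SIAM J. Appl. Dyn. Syst. 19 (2020); arXiv:1907.11601 (2019).

[2] C. Kiers and C. K. R. T. Jones, *On conditions for rate-induced tipping in multi-dimensional dynamical systems*, J. Dynam. Differential Equations 32 (2020).

[3] J. Q. Wang, Y. Zheng and E. G. Altmann, *Fractals in rate-induced tipping*, arXiv:2601.16373 (2026).

[4] S. Jelbart and C. Kuehn, *Discrete geometric singular perturbation theory*, arXiv:2201.06996 (2022).

[5] H. M. Alkhayuon and P. Ashwin, *Rate-induced tipping from periodic attractors: partial tipping and connecting orbits*, Chaos 28 (2018); arXiv:1708.04818.

[6] P. Ashwin, C. Perryman and S. Wieczorek, *Parameter shifts for nonautonomous systems in low dimension: bifurcation- and rate-induced tipping*, Nonlinearity 30 (2017); arXiv:1506.07734.

[7] C. A. Desoer, *Slowly varying discrete system $x_{i+1}=A_ix_i$*, Electronics Letters 6 (1970), 339–340.

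[8] J. P. Hespanha and A. S. Morse, *Stability of switched systems with average dwell-time*, Proc. 38th IEEE Conference on Decision and Control (1999), 2655–2660.

[9] X. Gao, D. Liberzon, J. Liu and T. Başar, *Unified stability criteria for slowly time-varying and switched linear systems*, Automatica 96 (2018), 110–120.
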